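# The converse of Vlasov's theorem: the topology of suns and strict suns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vlasov proved that a boundedly compact set with acyclic sets of nearest points is a sun. We prove the converse for strict suns in every Banach space. An approximatively compact strict sun is an absolute retract, has continuous ε-selections for all ε > 0, meets open balls in contractible sets, and has cell-like sets of nearest points. This was known in dimension at most three and in finite-dimensional polyhedral spaces. Neither hypothesis can be omitted: compact suns in finite-dimensional spaces realize all homotopy types of connected finite complexes, and $\ell^1(\mathfrak c)$ contains a disconnected Chebyshev sun. We also prove that a boundedly compact set with lower semicontinuous metric projection is a strict sun.

## 1. Introduction

Let $X$ be a real Banach space with closed unit ball $B$. Closed and open balls are written $B(x,r)$ and $\mathring B(x,r)$. For a nonempty closed set $M\subset X$ put
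$$d(x)=\operatorname{dist}(x,M),\qquad P(x)=\{y\in M:\|x-y\|=d(x)\}.$$
A point $y\in P(x)$ is a *luminosity point* for $x$ if $y\in P(y+\lambda(x-y))$ for all $\lambda\ge0$. The set $M$ is

- a *sun* if every $x\notin M$ has a luminosity point;
- a *strict sun* if, for every $x\notin M$, the set $P(x)$ is nonempty and consists of luminosity points;
- a *Chebyshev set* if every $P(x)$ is a singleton.

Chebyshev suns and proximinal convex sets are strict suns. Strict suns are exactly the proximinal sets whose best approximations are characterized by the Kolmogorov criterion; see [4].

The set $M$ is *approximatively compact* if every sequence $y_n\in M$ with $\|x-y_n\|\to d(x)$, for some $x$, has a convergent subsequence. Boundedly compact sets have this property. It implies that $P$ is *Hausdorff upper semicontinuous*: for every $p$ and $\eta>0$, we have $P(u)\subset P(p)+\eta B$ for all $u$ near $p$.

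A nonempty compact subset of $X$ is *cell-like* if it is contractible in each of its neighbourhoods. Cell-like sets are Čech acyclic.

### Previous results

Vlasov [17] proved that a boundedly compact set is a sun if all the sets $P(x)$ are acyclic. The converse problem asks whether suns and strict suns meet balls in connected or acyclic sets. It is the long-standing question that motivates [1] and much of the survey [4]. The best results known to me are the following.

- Suns in finite-dimensional spaces are connected (Koshcheev [10]) and path-connected (Brown [7]).
- In separable spaces, boundedly compact Menger-connected sets are suns, and their nonempty intersections with closed balls are cell-like (Alimov [1]). This settles the problem in the special spaces where suns are Menger-connected.
- In dimension at most three, strict suns have contractible intersections with balls (Alimov [2]).
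- In finite-dimensional polyhedral spaces, strict suns have continuous ε-selections for all $\varepsilon>0$ and cell-like sets of nearest points (Tsar'kov [16]).
- In a certain four-dimensional polyhedral space, a sun can meet a ball in a disconnected set (Tsar'kov [15]). In infinite dimensions a sun can be disconnected (Koshcheev [11]).

### New results

The main theorem solves the problem for strict suns, with no restriction on the dimension or the norm.

**Theorem A.** *Let $M$ be a strict sun in a Banach space $X$, and suppose that $P$ is Hausdorff upper semicontinuous. (This holds if $M$ is approximatively compact, and so always when $\dim X<\infty$.)*

*(a) There is a continuous map $\Phi:X\times(0,\infty)\to M$ such that*
$$\|x-\Phi(x,\varepsilon)\|\le(1+\varepsilon)\,d(x).$$
*In particular, $M$ is a retract of $X$, and hence an absolute retract.*

*(b) If $r>d(x)$, then $M\cap B(x,r)$ and $M\cap\mathring B(x,r)$ are contractible.*

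*(c) If $M$ is approximatively compact, every $P(x)$ is cell-like.*

Thus every nonempty intersection of a boundedly compact strict sun with a closed ball is cell-like. The map $x\mapsto\Phi(x,\varepsilon/(1+d(x)))$ is a continuous selection with additive error at most $\varepsilon$. One cannot take $\varepsilon=0$, even when $M$ is a line in $C[-1,1]$; see [12].

Without strictness, connectedness is the only restriction on which finite homotopy types occur.

**Theorem B.** *A nonempty finite simplicial complex is homotopy equivalent to a compact sun in some finite-dimensional normed space if and only if it is connected. The norm can be taken polyhedral, and the sun a union of faces of a convex polytope.*

Without semicontinuity, even connectedness fails. Write $\mathfrak c=2^{\aleph_0}$.

**Theorem C.** *The space $\ell^1(\mathfrak c)$ contains a Chebyshev sun that is the union of two nonempty closed sets at distance at least $2$ from each other.*

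I know of no earlier example of a non-contractible sun in a finite-dimensional normed space, or of a disconnected strict sun in a Banach space. The disconnected Chebyshev sets of Dunham [8] and Klee [9] are not suns.

Finally, $P$ is *lower semicontinuous* if $\operatorname{dist}(y,P(u))\to0$ as $u\to p$, for all $p$ and all $y\in P(p)$. In finite dimensions this is known to imply that $M$ is a sun (see [4]) and that $P$ has a continuous selection [14]. Strict solarity was known for special classes of finite-dimensional spaces [3]; see also [15].

**Theorem D.** *In any Banach space, a nonempty boundedly compact set with lower semicontinuous metric projection is a strict sun.*

## 2. Proof of Theorem A

We first show that the directions pointing away from the nearest points generate a convex cone on which $d$ grows at unit speed. We then average these directions into a continuous vector field and descend along it.

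Put $\Omega=X\setminus M$. For $p\in\Omega$ let
$$W(p)=\operatorname{conv}\Big\{\frac{p-y}{d(p)}:y\in P(p)\Big\}\subset B .$$

**Lemma 1.** *For $p\in\Omega$, $w\in W(p)$ and $t\ge0$, we have $d(p+tw)=d(p)+t$.*

*Proof.* Let $r=d(p)$, let $y_1,\dots,y_k\in P(p)$, and put $v_i=(p-y_i)/r$. We prove by induction on $k$ that
$$d\Big(p+\sum_{i\le k}t_iv_i\Big)=r+\sum_{i\le k}t_i\qquad\text{for all }t_i\ge0 .$$
The case $k=0$ is trivial. For the inductive step put
$$\lambda=1+t_k/r,\qquad q=p+\lambda^{-1}\sum_{i<k}t_iv_i .$$
The inductive hypothesis gives
$$d(q)=r+\lambda^{-1}\sum_{i<k}t_i\ \ge\ \|p-y_k\|+\|q-p\|\ \ge\ \|q-y_k\| .$$
So $y_k\in P(q)$. Since $M$ is a strict sun,
$$d\big(y_k+\lambda(q-y_k)\big)=\lambda d(q)=r+\sum_{i\le k}t_i .$$
Finally, $y_k+\lambda(q-y_k)=p+\sum_{i\le k}t_iv_i$. ∎

The map $W$ is Hausdorff upper semicontinuous on $\Omega$. Indeed, for $y\in P(u)$ and $y'\in P(p)$,
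$$\Big\|\frac{u-y}{d(u)}-\frac{p-y'}{d(p)}\Big\|\le\frac{2(\|u-p\|+\|y-y'\|)}{d(p)},$$
and the sets $W(p)+\eta B$ are convex.

The next lemma refines Cellina's familiar approximation of upper semicontinuous convex-valued maps. The extra feature is that $p$ is much closer to $u$ than the radius on which $W(p)$ controls the field.

**Lemma 2.** *Let $0<\eta\le1/4$. There are a continuous map $V:\Omega\to B$ and a $\frac14$-Lipschitz function $h$ on $\Omega$, with $0<h\le d/4$, having the following property. For each $u\in\Omega$ there are $p\in\Omega$ and $\delta\in(0,d(u)]$ such that $\|u-p\|\le\eta\delta$ and*
$$h(z)\le\delta/4,\qquad V(z)\in W(p)+\eta B\qquad\text{whenever }\|z-u\|\le\delta/2. \tag{1}$$

*Proof.* For each $p\in\Omega$ choose $0<\delta(p)\le\min\{1,d(p)/2\}$ so that $W(a)\subset W(p)+\eta B$ whenever $\|a-p\|\le\delta(p)$. On $\Omega$ define
$$\rho(u)=\sup_{p\in\Omega}\Big(\delta(p)-\frac{\|u-p\|}{\eta}\Big),\qquad h(u)=\tfrac14\min\{\eta\rho(u),d(u)\}.$$
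Then $\delta(u)\le\rho(u)\le1$, and $\eta\rho$ is $1$-Lipschitz. So $h$ is positive and $\frac14$-Lipschitz.

The open sets $U_a=\{z\in\Omega:\|z-a\|<h(z)\}$, $a\in\Omega$, cover $\Omega$. Take a locally finite partition of unity $(\theta_a)$ subordinate to this cover. Choose $w_a\in W(a)$ and put $V=\sum_a\theta_aw_a$.

Given $u$, choose $p$ with $\delta(p)-\|u-p\|/\eta>\rho(u)/2$, and put $\delta=\delta(p)$. Then
$$\|u-p\|<\eta\delta,\qquad\rho(u)<2\delta,\qquad d(u)\ge d(p)-\eta\delta\ge\delta .$$
Let $\|z-u\|\le\delta/2$. Then $z\in\Omega$, and
$$h(z)\le h(u)+\delta/8\le\eta\delta/2+\delta/8\le\delta/4.$$
If $\theta_a(z)>0$, then $\|a-p\|\le\delta/4+\delta/2+\eta\delta\le\delta$, so $w_a\in W(p)+\eta B$. This set is convex, which proves (1). ∎

**Proposition 3.** *For every $\varepsilon>0$ there is a continuous map $\varphi:X\to M$ with $\|x-\varphi(x)\|\le(1+\varepsilon)d(x)$.*

*Proof.* Choose $0<\eta<1/20$ with $(1+\varepsilon)(1-2\eta)(1-13\eta)\ge1$. Take $V$ and $h$ from Lemma 2, and set $h=0$ on $M$. Define
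$$Tz=z-h(z)V(z)\quad(z\in\Omega),\qquad Tz=z\quad(z\in M).$$
Since $h\le d/4$, both $h$ and $T$ are continuous on $X$, and $T(\Omega)\subset\Omega$.

Fix $x\in\Omega$. Write $x_k=T^kx$, $h_k=h(x_k)$ and $L(j,n)=\sum_{j\le k<n}h_k$. We claim that
$$d(x_n)+(1-13\eta)L(0,n)\le\frac{d(x)}{1-2\eta}\qquad(n\ge0). \tag{2}$$

We use strong induction on $n$. The case $n=0$ is clear. For $n\ge1$, take $p$ and $\delta$ from Lemma 2 for $u=x_n$. Let $j\in\{0,\dots,n\}$ be the least index with $L(j,n)\le\delta/2$, and write $L=L(j,n)$.

The points $x_j,\dots,x_n$ lie within $\delta/2$ of $x_n$. By (1) and convexity,
$$x_j=x_n+\sum_{k=j}^{n-1}h_kV(x_k)=x_n+L(w+\eta b)$$
for some $w\in W(p)$ and $b\in B$. Lemma 1 now gives
$$d(x_j)\ge d(p+Lw)-\eta\delta-\eta L\ge d(x_n)+(1-\eta)L-2\eta\delta . \tag{3}$$

If $j=0$, then (3) and $\delta\le d(x_n)$ give $d(x)\ge(1-2\eta)\big(d(x_n)+L\big)$. This implies (2).

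If $j>0$, the Lipschitz bound for $h$ gives $h_{j-1}\le h_j+h_{j-1}/4$. Since $h_j\le\delta/4$, we get $h_{j-1}\le\delta/3$. By minimality of $j$,
$$L>\delta/2-\delta/3=\delta/6.$$
In particular $j<n$, and (3) yields $d(x_j)\ge d(x_n)+(1-13\eta)L$. So (2) for $n$ follows from (2) for $j$. This proves the claim.

By (2), $\sum_kh_k\le(1+\varepsilon)d(x)$. Hence $x_k$ converges to a point $\varphi(x)$ with $\|x-\varphi(x)\|\le(1+\varepsilon)d(x)$. Since $h(\varphi(x))=\lim h_k=0$, this point lies in $M$. Put $\varphi(x)=x$ on $M$.

It remains to prove continuity. We have $\varphi=\varphi\circ T^n$, so
$$\|\varphi(z)-T^nz\|\le(1+\varepsilon)d(T^nz)\qquad\text{for all }z\in X.$$
As $T^n$ is continuous, for every $x\in X$ and every $n$,
$$\limsup_{z\to x}\|\varphi(z)-\varphi(x)\|\le2(1+\varepsilon)d(T^nx).$$
The right side tends to $0$ as $n\to\infty$. ∎

**Proof of (a).** For $k\ge0$, let $\varphi_k$ be given by Proposition 3 with $\varepsilon_k=2^{-k-3}$. Put $\Phi(x,\varepsilon)=\varphi_0(x)$ for $\varepsilon\ge1$, and
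$$\Phi\big(x,(1+s)2^{-k-1}\big)=\varphi_{k+1}\big(x+s(\varphi_k(x)-x)\big),\qquad0\le s\le1 .$$
Each $\varphi_k$ fixes $M$ pointwise. So these formulas agree at the endpoints, and $\Phi$ is continuous.

Let $a=\|\varphi_k(x)-x\|$. The point $x+s(\varphi_k(x)-x)$ is at distance $sa$ from $x$ and at most $(1-s)a$ from $M$. Hence, for $\varepsilon=(1+s)2^{-k-1}$,
$$\|\Phi(x,\varepsilon)-x\|\le(1+\varepsilon_{k+1})a\le(1+\varepsilon_k)^2d(x)\le(1+\varepsilon)d(x).$$

**Proof of (b).** For $y\in M\cap B(x,r)$ and $0<t\le1$ put
$$u=y+t(x-y),\qquad\sigma=r-\|u-x\|-d(u).$$
Since $d(u)\le t\|x-y\|$, we have $0\le r-\|x-y\|\le\sigma\le r$.

Suppose $\sigma=0$. Then $\|x-y\|=r$ and $y\in P(u)$. Strict solarity gives $y\in P(x)$, contrary to $r>d(x)$. Thus $\sigma>0$, and we may define
$$H(y,t)=\Phi\big(u,\sigma/(2r)\big)\quad(t>0),\qquad H(y,0)=y .$$
This map is continuous for $t>0$. It is continuous at $t=0$ because $\|H(y,t)-y\|\le3tr$. For $t>0$, using $d(u)\le r$,
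$$\|H(y,t)-x\|\le\|u-x\|+d(u)+\sigma/2<r .$$
The point $H(y,1)$ does not depend on $y$. So $H$ contracts $M\cap B(x,r)$, and its restriction contracts $M\cap\mathring B(x,r)$.

**Proof of (c).** By approximative compactness, $P(x)$ is compact, and each of its neighbourhoods contains $M\cap B(x,r)$ for some $r>d(x)$. That set contains $P(x)$ and is contractible by (b). ∎

## 3. Proof of Theorem B

Necessity is Koshcheev's theorem that suns in finite-dimensional normed spaces are connected [10].

Conversely, let $K$ be a connected complex with vertex set $[n]=\{1,\dots,n\}$. If two non-adjacent vertices $a,c$ have a common neighbour $b$, add the edge $ac$ and the triangle $abc$. This elementary expansion preserves the homotopy type. Since $K$ is connected, we may repeat it until every two vertices are adjacent. If $K$ is now a full simplex, take the sun to be a point.

Otherwise, let $\mathcal N$ be the family of nonempty subsets of $[n]$ that are not faces of $K$. Then $[n]\in\mathcal N$, and $|\sigma|\ge3$ for all $\sigma\in\mathcal N$. Put $m=2(n-1)$ and
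$$I=\{(\sigma,i,j):\sigma\in\mathcal N,\ i\in\sigma,\ 1\le j\le m\}.$$
The *block* $I_\sigma$ consists of the triples with first entry $\sigma$. The *row* $R_i$ consists of those with second entry $i$. Every row is nonempty. Give the space
$$X=\Big\{x\in\mathbb R^I:\sum_{a\in I_\sigma}x_a=0\ \text{ for all }\sigma\in\mathcal N\Big\}$$
the maximum norm, and put
$$Q=\{y\in X:y_a\le1\text{ for all }a\},\qquad C_i=\{y\in Q:y_a=1\text{ for }a\in R_i\},\qquad M=\bigcup_{i=1}^nC_i .$$
The set $Q$ is a compact convex polytope, and the $C_i$ are faces of it.

**The homotopy type.** If $\tau\in\mathcal N$, a point of $\bigcap_{i\in\tau}C_i$ would equal $1$ on the whole block $I_\tau$, which is impossible.

If $\tau$ is a face of $K$, then each block $I_\sigma$ has a coordinate outside $\bigcup_{i\in\tau}R_i$. Give that coordinate the value $1-|I_\sigma|$, and give the rest of the block the value $1$. This produces a point of $\bigcap_{i\in\tau}C_i$.

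So the nerve of $(C_i)$ is $K$. A finite union of convex polytopes is homotopy equivalent to its nerve [6, §10]. Hence $M\simeq K$.

**The set $M$ is a sun.** Given $x\in X\setminus M$, put
$$g=\min_k\max_{a\in R_k}(1-x_a),\qquad q=\operatorname{dist}(x,Q),\qquad r=\max\{g,q\}.$$
Let $i$ attain the minimum defining $g$. For each $k$ choose $a_k\in R_k$ with $1-x_{a_k}\ge g$. The set $E=R_i\cup\{a_1,\dots,a_n\}$ occupies at most half of each block:
$$|E\cap I_\sigma|\le m+n-1=\tfrac32m\le\tfrac12|I_\sigma| . \tag{4}$$
Define $y^\pm\in\mathbb R^I$ by
$$y_a^+=\min\{x_a+r,1\},\qquad y_a^-=\begin{cases}y_a^+,&a\in E,\\x_a-r,&a\notin E.\end{cases}$$

Some $z\in Q$ satisfies $\|z-x\|\le r$, and then $x_a-r\le z_a\le y_a^+$. Hence $x_a-r\le y_a^-\le y_a^+$, and the block sums of $y^+$ are nonnegative. By (4), the block sums of $y^-$ are nonpositive. Interpolating in each block separately, we obtain $y\in X$ with $y^-\le y\le y^+$.

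Then $y\in Q$ and $\|x-y\|\le r$. Also $y\in C_i$, since $x_a+r\ge1$ on $R_i$. We check that $y$ is a luminosity point.

If $r=q$, then $y$ is a nearest point to $x$ in the convex set $Q\supset M$. It is therefore a luminosity point for $Q$, and so for $M$.

If $r=g$, then $y_{a_k}=x_{a_k}+r\le1$ for every $k$. The $a_k$-coordinate of $x_\lambda=y+\lambda(x-y)$ is thus at most $1-\lambda r$. Hence
$$\operatorname{dist}(x_\lambda,C_k)\ge\lambda r\ge\|x_\lambda-y\|$$
for all $k$ and all $\lambda\ge0$, as required. ∎

For example, the boundary of a triangle gives a compact sun homotopy equivalent to a circle in an $11$-dimensional space. This sun is not a retract of the space.

## 4. Proof of Theorem C

We partition the space into lines, using a new coordinate direction for each line. The device of assigning a fresh coordinate to each untreated point comes from Klee [9]. A related device is used in the recent construction of nonconvex Chebyshev sets in Hilbert space [5].

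Regard $\mathfrak c$ as an initial ordinal. Let $X=\ell^1(\{*\}\cup\mathfrak c)$, with unit vectors $e_*$ and $e_\gamma$ $(\gamma<\mathfrak c)$. Let $X_\alpha$ be the closed span of $e_*$ and the $e_\gamma$ with $\gamma<\alpha$, and let $\pi_\alpha$ be the coordinate projection onto it. Supports are countable and $\mathfrak c$ has uncountable cofinality, so $X=\bigcup_{\alpha<\mathfrak c}X_\alpha$. Since $|X|=\mathfrak c$, we can fix a well-ordering of $X$ of type $\mathfrak c$.

For a function $f$ write
$$S_f(p,q)=\|p-q\|-|f(p)-f(q)| .$$
Call a pair $p\ne q$ *tight* for $f$ if $S_f(p,q)=0$.

By recursion on $\alpha\le\mathfrak c$ we extend two functions $f_1,f_2$ to $X_\alpha$. We also choose pairwise disjoint lines $\ell_\gamma=x_\gamma+\mathbb Re_\gamma$, with $x_\gamma\in X_\gamma$, for $\gamma<\alpha$. The following conditions will hold on $X_\alpha$ for $f\in\{f_1,f_2\}$.

**(I)** The function $f$ is $1$-Lipschitz, and $f_1+f_2\ge2$.

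**(II)** If $p,q$ is tight for $f$ and $p-q$ is a multiple of a unit vector $e_\gamma$, then $\gamma\ne*$ and $p,q\in\ell_\gamma$.

**(III)** If $\beta\le\alpha$ and $p-q\in X_\beta$, then
$$S_f(p,q)\ge\exp(-\|p-\pi_\beta p\|)\,S_f(\pi_\beta p,\pi_\beta q).$$

Conditions (I) and (II) imply:

**(IV)** Every tight pair lies on one of the lines $\ell_\gamma$.

Indeed, let $p,q$ be tight, and choose $\gamma$ with $c=q_\gamma-p_\gamma\ne0$. The points $p+ce_\gamma$ and $q-ce_\gamma$ lie metrically between $p$ and $q$. So the pairs $(p,p+ce_\gamma)$ and $(q-ce_\gamma,q)$ are tight, and (II) gives $p,q\in\ell_\gamma$.

**Initial step.** Put $f_1(se_*)=1-s/2$ and $f_2(se_*)=1+s/2$.

**Successor step.** Each of the fewer than $\mathfrak c$ existing lines meets $X_0$ in at most one point. So they do not cover $X_\alpha$. Let $x=x_\alpha$ be the first point of $X_\alpha$ that they miss. The line $\ell_\alpha=x+\mathbb Re_\alpha$ is disjoint from the earlier ones. By (IV),
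$$|f(u)-f(x)|<\|u-x\|\qquad(u\in X_\alpha,\ u\ne x). \tag{5}$$

Assign $k(t)=-t$ to whichever of $f_1,f_2$ is smaller at $x$, choosing $f_1$ in a tie. Assign $k(t)=|t|$ to the other. Extend each $f$, with its own $k$, by
$$f(u+te_\alpha)=f(u)+k(t)-\tfrac12A(u)\tanh k(t)-\tfrac12D_f(u)\tanh|t|, \tag{6}$$
where $u\in X_\alpha$ and
$$A(u)=\tanh\|u-x\|,\qquad D_f(u)=\tanh\big(f(u)-f(x)\big).$$
On the new line this gives
$$\min\{f_1,f_2\}(x_\alpha+te_\alpha)=r_\alpha-t,\qquad\text{where } r_\alpha=\min\{f_1,f_2\}(x_\alpha). \tag{7}$$

*Dependence on $t$.* Let $u\ne x$ and $t\ne0$. By (5), $|D_f(u)|<A(u)<1$. The $t$-derivative of (6) therefore has absolute value
$$1-\tfrac12\operatorname{sech}^2(t)\,\big(A(u)\pm D_f(u)\big)\in(0,1).$$
So $f$ is $1$-Lipschitz in $t$, and tight pairs parallel to $e_\alpha$ occur only on $\ell_\alpha$.

*Dependence on $u$.* Fix $t$ and put $\mu=\frac12\tanh|t|$. Note that $1-\mu\ge e^{-|t|}$. Let $u(s)$ run at unit speed along a nondegenerate segment $[v,w]\subset X_\alpha$. Put
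$$F(s)=f(u(s)),\qquad G(s)=f(u(s)+te_\alpha),$$
$$a(s)=\operatorname{sech}^2\|u(s)-x\|,\qquad b(s)=\operatorname{sech}^2\big(F(s)-f(x)\big).$$
By (5), $a<b\le1$ except for at most one $s$. Differentiating (6) gives $|G'-(1-\mu b)F'|\le\mu a$ almost everywhere. Thus, for either sign,
$$1\pm G'\ge(1-\mu b)(1\pm F')+\mu(b-a)\ge(1-\mu)(1\pm F')+\mu(b-a).$$
Integration yields
$$S_f(v+te_\alpha,w+te_\alpha)\ge e^{-|t|}S_f(v,w)+\mu\int(b-a)\,ds . \tag{8}$$
Hence $f$ is $1$-Lipschitz in $u$, and has no tight pair at a fixed height $t\ne0$. Since $X_{\alpha+1}=X_\alpha\oplus_1\mathbb R$, the extension is $1$-Lipschitz and satisfies (II). Inequality (8), combined with (III) on $X_\alpha$, gives (III) on $X_{\alpha+1}$.

*The sum.* Write $\Sigma=f_1+f_2$. The function $k\mapsto k-\frac12A(u)\tanh k$ is odd and increasing, so its values at $-t$ and $|t|$ have a nonnegative sum. Also $\tanh a_1+\tanh a_2\le\max\{a_1+a_2,0\}$ for all real $a_1,a_2$. Therefore
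$$\Sigma(u+te_\alpha)\ge\Sigma(u)-\max\{\Sigma(u)-\Sigma(x),0\}=\min\{\Sigma(u),\Sigma(x)\}\ge2 .$$
This completes (I).

**Limit step.** Extend $f_1,f_2$ by continuity from $\bigcup_{\beta<\alpha}X_\beta$ to $X_\alpha$. For $p\in X_\alpha$ we have $\pi_\beta p\to p$ as $\beta\uparrow\alpha$. So (I) and (III) pass to the limit.

To check (II), let $p,q$ be a tight pair parallel to $e_\gamma$. By (III), the pair $\pi_\beta p,\pi_\beta q$ is tight whenever $\beta<\alpha$ and $e_\gamma\in X_\beta$. So $\gamma\ne*$, and all these projections lie on $\ell_\gamma$. The line is closed, so $p,q\in\ell_\gamma$. This completes the recursion.

**The lines cover $X$.** Suppose $z\in X_\alpha$, with $\alpha<\mathfrak c$, is never covered. Then the $\mathfrak c$ distinct points $x_\beta$, $\alpha\le\beta<\mathfrak c$, all precede $z$. This is impossible in a well-ordering of type $\mathfrak c$.

**The sun.** Put $M_i=\{f_i\le0\}$ and $M=M_1\cup M_2$. The sets $M_1$ and $M_2$ are closed, and contain $2e_*$ and $-2e_*$ respectively. By (I), $f_1\ge2$ on $M_2$, so $\operatorname{dist}(M_1,M_2)\ge2$.

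Let $p\notin M$, and write $p=x_\alpha+te_\alpha$. By (7), $t<r_\alpha$, and the point $y=x_\alpha+r_\alpha e_\alpha$ lies in $M$. For $z\in M_i$,
$$\|p-z\|\ge f_i(p)-f_i(z)\ge r_\alpha-t=\|p-y\| .$$
If $\|p-z\|=\|p-y\|$, the pair $p,z$ is tight. By (IV) and disjointness of the lines, $z\in\ell_\alpha$, and then (7) forces $z=y$.

Thus $P(x_\alpha+te_\alpha)=\{y\}$ for every $t<r_\alpha$. So $M$ is a Chebyshev sun. ∎

## 5. Proof of Theorem D

The argument adapts two classical ideas for Chebyshev sets: Vlasov's first-order estimate for $d$, and Klee's use of the equation $u'=u-P(u)$. See [17] for background. Put $F(p)=\overline{\operatorname{conv}}\,P(p)$.

**Step 1.** *For $p\in X$ and $z\in F(p)$,*
$$d\big(p+t(p-z)\big)=(1+t)d(p)+o(t)\qquad(t\downarrow0). \tag{9}$$

The upper bound follows from $\|p-z\|\le d(p)$. For the lower bound, fix $y\in P(p)$ and $\eta>0$. Put $\tilde u=u+t(p-y)$. For any $\tilde y\in P(\tilde u)$ we have
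$$\tilde u-\tilde y=(1+t)(u-\tilde y)+t\big[(p-u)+(\tilde y-y)\big].$$
Consequently
$$d(\tilde u)\ge d(u)+t\big(d(p)-2\|u-p\|-\|\tilde y-y\|\big).$$
By lower semicontinuity, $\tilde y$ can be chosen close to $y$ when $\tilde u$ is close to $p$. So, for all $u$ near $p$ and all small $t\ge0$,
$$d\big(u+t(p-y)\big)\ge d(u)+t\big(d(p)-\eta\big).$$
If $z=\sum\lambda_iy_i$ is a finite convex combination of points of $P(p)$, apply this successively to the steps $t\lambda_i(p-y_i)$. This proves (9) for such $z$. The general case follows because $d$ is $1$-Lipschitz.

**Step 2.** Let $x\notin M$ and $y\in P(x)$. The set $A=\{u:y\in P(u)\}$ is closed and star-shaped about $y$. Suppose $y$ is not a luminosity point for $x$. Moving $x$ outward, we may assume that $x$ is the last point of $A$ on the ray from $y$ through $x$.

The map $F$ is lower semicontinuous and has nonempty closed convex values. By Michael's theorem [13], a continuous selection of such a map on a closed subset of $X$ extends to a continuous selection on $X$. So there is a continuous map $s:X\to X$ with
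$$s(u)\in F(u)\ \text{ for all }u,\qquad s=y\ \text{ on }A .$$

On $B(x,1)$, the map $s$ takes values in $C=\overline{\operatorname{conv}}\,\big(M\cap B(x,d(x)+2)\big)$. This set is compact by Mazur's theorem. Choose $t_0>0$ with $(e^{t_0}-1)(d(x)+2)\le1$. On continuous curves $u:[0,t_0]\to B(x,1)$ consider the operator
$$(\mathcal Tu)(t)=e^tx-\int_0^te^{t-\tau}s(u(\tau))\,d\tau\ \in\ x+(e^t-1)(x-C).$$
It is continuous and maps this closed convex set of curves into itself. Its image is relatively compact by the Arzelà–Ascoli theorem. Schauder's theorem gives a fixed point, which is a $C^1$ solution of
$$u'=u-s(u),\qquad u(0)=x .$$

By (9), the continuous function $t\mapsto d(u(t))$ equals its own right derivative. Hence $d(u(t))=e^td(x)$. Since $\|u'\|\le d(u)$, it follows that $\|u(t)-x\|\le(e^t-1)d(x)$. Therefore
$$\|u(t)-y\|\le e^td(x)=d(u(t)).$$
So $u(t)\in A$, and $s(u(t))=y$. The equation now gives $u(t)=y+e^t(x-y)$. These points of $A$ lie beyond $x$ on the ray, a contradiction. ∎

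## 6. Conclusion

For nonempty boundedly compact sets in any Banach space, Theorem D, Theorem A and Vlasov's theorem give
$$P\text{ lower semicontinuous}\ \Longrightarrow\ \text{strict sun}\ \Longrightarrow\ \text{all }P(x)\text{ cell-like}\ \Longrightarrow\ \text{sun}.$$

This paper does not settle the following questions:

1. Does every sun in a three-dimensional normed space have acyclic sets of nearest points?
2. Can a separable Banach space contain a disconnected strict sun?
3. Does Vlasov's theorem extend to boundedly weakly compact sets, as asked in [1]?
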